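# Dual Seminorms and Ergodic Coefficients: A Short Proof by Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Pasquale, Smith, Bullo and Valcher proved that the induced $\ell_p$ distance seminorm of a matrix equals the induced $\ell_q$ projection seminorm of its transpose, for conjugate $p$ and $q$. When the kernel of the seminorms is invariant, both equal the $\ell_q$ ergodic coefficient.

We prove this theorem by applying Hölder's inequality and expanding a square along one explicit recursion. A single argument covers every matrix, every kernel and every $p\in[1,\infty]$. It uses no subgradients, optimality conditions or quotient spaces, and it invokes no form of the Hahn–Banach theorem. The dualities of vector seminorms and of logarithmic seminorms follow as corollaries.

## I. Introduction

### Problem description and motivation

The contraction of Markov chains is classically measured by the coefficient of Markov and Dobrushin [1]. A row-stochastic matrix $A$ defines an averaging system and a flow system,

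$$x(k+1)=Ax(k),\qquad \pi(k+1)=A^{\mathsf T}\pi(k). \tag{1}$$

This one coefficient is the best one-step contraction factor for both. It controls the spread $\max_i x_i-\min_i x_i$ in the first system and the total variation distance in the second. The main theorem of De Pasquale, Smith, Bullo and Valcher [2, Theorem 18] extends this coincidence to all $\ell_p$ norms, all square matrices, and any subspace in place of the consensus line.

One inequality in that theorem is immediate. For the other, the general proofs known to us produce a linear functional that attains the distance from a vector to a subspace. The functional comes either from subdifferential calculus or from the Hahn–Banach theorem, and its existence is the difficult step. Can the theorem be proved without it?

### Contributions

We show that it can. To bound the distance from a vector to a subspace from above, it suffices to exhibit nearby points of the subspace. We obtain such points by averaging the input of a feedback system whose gain is the induced seminorm of $A^{\mathsf T}$.

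The proof needs no preparatory lemma and no notion of dual seminorm, and it treats $p=1$ and $p=\infty$ like every other exponent. Beyond elementary properties of norms and orthogonal projections, it quotes only Hölder's inequality with its case of equality. The duality of vector seminorms, on which the proof in [2] depends, is recovered afterwards from rank-one matrices.

The theorem is due to [2], and the estimate for the recursion is classical. Our contribution is the direct derivation of the former from the latter.

### Literature review

Ergodic coefficients defined by general norms are studied by Rothblum and Tan [3] and surveyed by Ipsen and Selee [4]. The proof in [2] passes through a duality theorem for vectors [2, Theorem 16]. That theorem rests on a contraction inequality and three appendix lemmas, two of which split into the cases $p=1$, $1<p<\infty$ and $p=\infty$. The vector duality is a form of classical minimum norm duality [5, Section 5.8].

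The shortest earlier route that we know is that of Gaubert and Qu [6, Lemma 4.2 and Section 5]. They identify the dual of a quotient space and quote the equality of the norms of an operator and its adjoint. Their argument is written for Hopf's oscillation seminorm, but it adapts to the present setting; we compare it with ours in Remark 9. Ofir, Liu, Morse and Anderson [7, Proposition 4] give an elementary proof for $p=\infty$, the consensus kernel, and matrices with equal row sums.

The estimate we use says that a sum of $k$ bounded vectors has size $O(\sqrt k)$ if each term has nonpositive inner product with the sum of its predecessors. This idea underlies Blackwell's approachability theorem [8] and Novikoff's analysis of the perceptron [9], and our recursion has the form of Welling's herding [10]. Moran, Nachum, Panasoff and Yehudayoff [11, Section 4] use the perceptron to prove a convex separation theorem.

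### Paper organization

Section II fixes the definitions. Section III contains the whole proof of the main theorem. Section IV derives the other two dualities and compares the proofs. Section V concludes.

## II. Notation and Preliminaries

### A. Notation

Throughout, $p,q\in[1,\infty]$ satisfy $p^{-1}+q^{-1}=1$, and $\mathcal K$ is a subspace of $\mathbb R^n$. The matrix $\Pi=\Pi^{\mathsf T}$ is the orthogonal projection onto $\mathcal K^\perp$, so that $x-\Pi x\in\mathcal K$ for every $x$.

Let $\mathcal B=\{w\in\mathbb R^n:\|w\|_p\le1\}$. Hölder's inequality, with its case of equality, states that for each $z\in\mathbb R^n$ there is a vector $s(z)\in\mathcal B$ with

$$\|z\|_q=\max_{w\in\mathcal B}z^{\mathsf T}w=z^{\mathsf T}s(z). \tag{2}$$

This vector does not depend on $\mathcal K$ and has a closed form, although we use only (2). Take $s(0)=0$. For $z\neq0$, take $s(z)_i=\operatorname{sign}(z_i)(|z_i|/\|z\|_q)^{q-1}$ if $q<\infty$. If $q=\infty$, take the signed coordinate vector $\operatorname{sign}(z_j)e_j$, where $|z_j|$ is maximal.

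### B. Basic concepts

The following definitions are those of [2], with $\mathcal K$ omitted from the seminorm symbols.

**Definition 1 (Projection and distance seminorms).** For $x\in\mathbb R^n$,

$$\|x\|_{\mathrm{proj},q}=\|\Pi x\|_q,\qquad \|x\|_{\mathrm{dist},p}=\min_{u\in\mathcal K}\|x-u\|_p .$$

**Definition 2 (Induced matrix seminorm).** If $\|\cdot\|_\bullet$ is either of these seminorms and $A\in\mathbb R^{n\times n}$, then

$$\|A\|_\bullet=\max\{\|Ax\|_\bullet:\ x\in\mathcal K^\perp,\ \|x\|_\bullet\le1\}.$$

**Definition 3 (Ergodic coefficient).** For $A\in\mathbb R^{n\times n}$,

$$\tau_q(\mathcal K,A)=\max\{\|A^{\mathsf T}z\|_q:\ z\in\mathcal K^\perp,\ \|z\|_q=1\},$$

with the value $0$ when $\mathcal K=\mathbb R^n$.

## III. Induced Matrix Seminorms and Ergodic Coefficients

**Theorem 4 (Duality of induced matrix seminorms [2, Theorem 18]).** For all conjugate exponents $p,q\in[1,\infty]$, every subspace $\mathcal K\subseteq\mathbb R^n$ and every $A\in\mathbb R^{n\times n}$,

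$$\|A^{\mathsf T}\|_{\mathrm{proj},q}=\|A\|_{\mathrm{dist},p}. \tag{3}$$

If $A\mathcal K\subseteq\mathcal K$, then both sides equal $\tau_q(\mathcal K,A)$.

*Proof.* Write $\alpha=\|A\|_{\mathrm{dist},p}$ and $\beta=\|A^{\mathsf T}\|_{\mathrm{proj},q}$. A vector $x\in\mathcal K^\perp$ has $\|x\|_{\mathrm{dist},p}\le1$ exactly when $x-w\in\mathcal K$ for some $w\in\mathcal B$, that is, when $x\in\Pi\mathcal B$. The definitions and (2) therefore give

$$\alpha=\max_{w\in\mathcal B}\|A\Pi w\|_{\mathrm{dist},p},\qquad
\beta=\max_{\substack{z\in\mathcal K^\perp\\ \|z\|_q\le1}}\ \max_{w\in\mathcal B}\ z^{\mathsf T}A\Pi w. \tag{4}$$

*Inequality $\beta\le\alpha$.* For $z,w$ as in (4) and any $u\in\mathcal K$,

$$z^{\mathsf T}A\Pi w=z^{\mathsf T}(A\Pi w-u)\le\|A\Pi w-u\|_p .$$

Minimizing over $u$ and then maximizing over $z,w$ gives $\beta\le\alpha$.

*Inequality $\alpha\le\beta$.* Fix $w\in\mathcal B$, put $y=A\Pi w$, and define

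$$z_0=0,\qquad z_{k+1}=z_k+\Pi\big(y-\beta s(z_k)\big). \tag{5}$$

Each $z_k$ lies in $\mathcal K^\perp$. Since $\mathcal B$ is bounded, the increments satisfy $\|z_{k+1}-z_k\|_2\le M$ for some constant $M$. By (2) and the formula for $\beta$ in (4),

$$z_k^{\mathsf T}(z_{k+1}-z_k)=z_k^{\mathsf T}y-\beta\|z_k\|_q\le0 .$$

Expanding the square gives $\|z_{k+1}\|_2^2\le\|z_k\|_2^2+M^2$. Hence $\|z_k\|_2\le M\sqrt k$, and $z_k/k\to0$.

Let $\bar s_k=\frac1k\sum_{j=0}^{k-1}s(z_j)\in\mathcal B$. Summing (5) gives $z_k/k=\Pi(y-\beta\bar s_k)$, so the point $y-\beta\bar s_k-z_k/k$ belongs to $\mathcal K$. Consequently,

$$\|y\|_{\mathrm{dist},p}\le\|\beta\bar s_k+z_k/k\|_p\le\beta+\|z_k/k\|_p\longrightarrow\beta .$$

Maximizing over $w$ gives $\alpha\le\beta$, which proves (3).

*Invariant kernel.* If $A\mathcal K\subseteq\mathcal K$, then $u^{\mathsf T}A^{\mathsf T}z=(Au)^{\mathsf T}z=0$ for all $u\in\mathcal K$ and $z\in\mathcal K^\perp$. Thus $\Pi$ fixes both $z$ and $A^{\mathsf T}z$, and Definitions 2 and 3 give $\beta=\tau_q(\mathcal K,A)$ by homogeneity. ∎

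**Remark 5 (Feedback interpretation).** System (5) is an integrator on $\mathcal K^\perp$ with a constant disturbance $y$ and a feedback input of $\ell_p$ norm at most $\beta$. For $p=\infty$, the feedback is the relay $-\beta\operatorname{sign}(z_k)$. The definition of $\beta$ makes this gain large enough to prevent linear drift. The average input must then cancel $y$ modulo $\mathcal K$ in the limit, which places $y$ within distance $\beta$ of $\mathcal K$.

**Remark 6 (Arbitrary norms).** For any norm on $\mathbb R^n$ with unit ball $\mathcal B$, the maximum in (2) defines the dual norm and is attained by compactness. The theorem and its proof therefore remain valid when $\|\cdot\|_p$ is replaced by any norm and $\|\cdot\|_q$ by its dual.

## IV. Dual Seminorms and Log Seminorms

### A. Duality

Following [2], the dual and the logarithmic seminorm associated with $\|\cdot\|_\bullet$ are

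$$\|x\|_\bullet^\star=\max_{\substack{z\in\mathcal K^\perp\\ \|z\|_\bullet\le1}}x^{\mathsf T}z,\qquad
\mu_\bullet(A)=\lim_{h\to0^+}\frac{\|I_n+hA\|_\bullet-1}{h}.$$

The other two duality theorems of [2] now follow quickly.

**Corollary 7 (Duality of vector seminorms [2, Theorem 16]).** For every $x\in\mathbb R^n$,

(i) $\|x\|_{\mathrm{dist},p}^\star=\|x\|_{\mathrm{proj},q}$, and

(ii) $\|x\|_{\mathrm{proj},q}^\star=\|x\|_{\mathrm{dist},p}$.

*Proof.* For (i), the feasible set is $\Pi\mathcal B$, as noted before (4). By (2), $\max_{w\in\mathcal B}x^{\mathsf T}\Pi w=\|\Pi x\|_q$.

For (ii), both sides vanish if $\mathcal K=\mathbb R^n$. Otherwise choose $a\in\mathcal K^\perp$ with $\|a\|_q=1$ and let $A=xa^{\mathsf T}$. Then $A\Pi w=(a^{\mathsf T}w)x$, and $a^{\mathsf T}w$ ranges over $[-1,1]$ as $w$ ranges over $\mathcal B$. So (4) reads $\alpha=\|x\|_{\mathrm{dist},p}$ and $\beta=\|x\|^\star_{\mathrm{proj},q}$. These are equal by Theorem 4. ∎

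**Corollary 8 (Duality of log seminorms [2, Theorem 22]).** For every $A\in\mathbb R^{n\times n}$,

$$\mu_{\mathrm{dist},p}(A)=\mu_{\mathrm{proj},q}(A^{\mathsf T}).$$

*Proof.* By (3) applied to $I_n+hA$, the two difference quotients agree for every $h>0$. ∎

### B. Comparison with the quotient argument

**Remark 9 (What the recursion replaces).** Adapted to Theorem 4, the argument of [6] has four steps:

(i) Regard the distance seminorm as a norm on $\mathbb R^n/\mathcal K$.

(ii) Identify the dual of this space isometrically with $(\mathcal K^\perp,\|\cdot\|_q)$.

(iii) Identify the adjoint of $x+\mathcal K\mapsto A\Pi x+\mathcal K$ with $z\mapsto\Pi A^{\mathsf T}z$.

(iv) Quote the equality of the norms of an operator and its adjoint.

Step (iv) is brief only as a citation. Its standard proof takes a norming functional for the quotient norm from the Hahn–Banach theorem, which in turn needs an extension or separation argument.

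That citation already contains the rank-one case of Theorem 4 used in Corollary 7(ii). Indeed, the functional $z\mapsto x^{\mathsf T}z$ on $(\mathcal K^\perp,\|\cdot\|_q)$ has norm $\|x\|^\star_{\mathrm{proj},q}$. Its extensions to $\mathbb R^n$ are represented by the vectors $x-u$ with $u\in\mathcal K$, and they have norms $\|x-u\|_p$. Corollary 7(ii) is thus exactly the Hahn–Banach theorem for $(\mathbb R^n,\|\cdot\|_q)$.

In Section III, the rewriting (4) takes the place of steps (i)–(iii). One use of Hölder's inequality and the recursion (5) take the place of step (iv) and all the results behind it.

## V. Conclusions

We have proved the duality of induced distance and projection seminorms, and their equality with ergodic coefficients for invariant kernels, in the full generality of [2]. The only nontrivial inequality follows from the $O(\sqrt k)$ growth of one feedback system. Unlike the quotient argument, ours is finite-dimensional: it uses the Euclidean norm to control the state and then passes to the $\ell_p$ norm. In return, it is self-contained and constructs points of the kernel that certify the distance bound to any accuracy.
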